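\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\eps}{\varepsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Period functions of minimal regularity]{Period functions of minimal regularity for geometrically finite Fuchsian groups}
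\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonelementary, finitely generated, non-cocompact Fuchsian group and every finite-dimensional unitary twist, we identify the cusp forms and the resonant forms with spectral parameter $s$, $0<\Rea s<1$, with $1$-eigenfunctions of a finite-term transfer operator. Apart from a growth condition at the cusps, the eigenfunctions are only required to have local modulus of continuity $o(h^{1-\Rea s})$. For lattices this is optimal: with $O$ in place of $o$ the statement fails for every $s$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a nonelementary, finitely generated Fuchsian group which is not cocompact, and let $\chi$ be a unitary representation of $\Gamma$ on a finite-dimensional space $V\neq0$. The quotient $\Gamma\backslash\h$ may have cusps, funnels and cone points. In this article we recover the $\chi$-twisted cusp forms of $\Gamma$ from a finite-term transfer operator for the geodesic flow. For lattices we also determine how regular an eigenfunction of this operator has to be in order to come from a cusp form.

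Along with cusp forms we treat \emph{resonant forms}. These are the automorphic Laplace eigenfunctions with eigenvalue $s(1-s)$ which behave like $y^s$ in the funnels and like a multiple of $y^{1-s}$ in the cusps. Cusp forms are those for which all these multiples vanish. For lattices they are the Maass cusp forms.

The model for such results is the modular group. Lewis and Zagier \cite{LZ} proved that its Maass cusp forms with $\Rea s=\frac12$ correspond to the real-analytic solutions of
\begin{equation}\label{lewis}
 f(x)=f(x+1)+(x+1)^{-2s}f\Big(\frac{x}{x+1}\Big),\qquad x>0,
\end{equation}
which are $o(1/x)$ at $0$ and $o(1)$ at $\infty$. These \emph{period functions} are closely related to the eigenfunctions of Mayer's operator \cite{Mayer}. Bruggeman \cite{Br} gave an approach by hyperfunctions, and Deitmar and Hilgert \cite{DH} treated subgroups of finite index. Bruggeman, Lewis and Zagier \cite{BLZ} described the Maass cusp forms of all lattices by parabolic cohomology, with semi-analytic and also with sufficiently differentiable coefficients.

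Building on \cite{BLZ}, on the discretization in \cite{Psym} and on the case of Hecke triangle groups \cite{MP}, Pohl \cite{P} obtained a transfer operator characterization of Maass cusp forms for the nonuniform lattices whose Ford domain satisfies a condition (A) on the summits of isometric spheres. Her period functions are real-analytic and fit together smoothly at cuspidal points. In \cite[Section~4]{Ptwist} she conjectured a twisted version for Hecke triangle groups. Bruggeman and Pohl \cite{BP} then characterized the cusp forms and, for $s\ne\frac12$, the resonant forms of the Hecke triangle groups of infinite covolume, using holomorphic period functions. Unitary twists and real weights for the modular group are treated in \cite{BCP}. Discretizations for further groups, with applications to Selberg zeta functions, are given in \cite{Wa,PW}; see the survey \cite{Psurvey}. The cohomological description has recently been extended to rank one spaces \cite{BCMP}.

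We discretize the geodesic flow with a \emph{wall system}, an invariant family of disjoint geodesics which cuts $\h$ into finite-sided pieces. Each wall system yields a finite-term transfer operator $\mc L_s$. The operators in \cite{P} are special cases. Our main result is the following.

\begin{thmA}
Every nonelementary, finitely generated, non-cocompact Fuchsian group $\Gamma$ has a wall system. For each wall system, each $\chi$ and each $s$ with $0<\Rea s<1$, the space of resonant forms is isomorphic to the space of $1$-eigenfunctions of $\mc L_s$ which have local modulus of continuity $o(h^{1-\Rea s})$ and satisfy the growth condition \textup{(P3)} of Section~\ref{sec_per}. These eigenfunctions are automatically real-analytic. The cusp forms correspond to those for which the main terms in \textup{(P3)} vanish.
\end{thmA}

Thus condition (A) is not needed in \cite{P}, and neither is finiteness of the covolume, triviality of the twist, or analyticity of the eigenfunctions. The characterization of resonant forms in \cite{BP} extends from one family of groups to all of them, and to $s=\frac12$. For lattices, the regularity assumption that remains is sharp.

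\begin{thmB}
Let $\Gamma$ be a nonuniform lattice. For each wall system, each $\chi$ and each $s$ with $0<\Rea s<1$, the $1$-eigenfunctions of $\mc L_s$ which have local modulus of continuity $O(h^{1-\Rea s})$ and satisfy \textup{(P3)} with vanishing main terms form a space of infinite dimension.
\end{thmB}

Spaces of Maass cusp forms are finite-dimensional, so $o$ cannot be replaced by $O$ in Theorem~A. To our knowledge this threshold is new even for $\PSL_2(\Z)$. For $\Rea s=\frac12$ it says that a solution of \eqref{lewis} with the growth stated above comes from a cusp form as soon as it is locally H\"older continuous of some exponent $>\frac12$, whereas for the exponent $\frac12$ there are always infinitely many independent solutions.

The proof of Theorem~A uses no cohomology. We cut the boundary distribution of a resonant form into pieces and pair the pieces with the kernel $|x-\xi|^{-2s}$. This description of period functions is known for the modular group \cite{Br,LZ}. For cocompact groups, boundary distributions were related to Bowen--Series transfer operators by Pollicott \cite{Pol}, and by Lopes and Thieullen \cite{LT}, who use such a kernel together with Otal's regularity theorem \cite{Otal}. Our main step goes in the opposite direction. We construct the pieces as limits of Riemann sums formed from the values of a rough eigenfunction, in the manner of Young's integral \cite{Young}. The exponent $1-\Rea s$ is the one suggested by the essential spectrum of transfer operators of uniformly expanding maps \cite{CI}, although in the presence of cusps our maps are not uniformly expanding. The regularized sums which we use at the cusps are variants of the one-sided averages of \cite{LZ,BLZ}.

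Section~\ref{sec_prelims} contains the definitions and the construction of wall systems. The isomorphism is established in Section~\ref{sec_isom}. In Section~\ref{sec_reg} we compare our period functions with those of \cite{P} and prove Theorem~B.

\section{Wall systems, transfer operators, and period functions}\label{sec_prelims}

We use the upper half plane $\h$, with points $z=x+iy$, boundary $P^1(\R)$ and Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. For standard facts on Fuchsian groups see \cite{Beardon}. Let $\Lambda$ be the limit set of $\Gamma$ and $\Omega=P^1(\R)\smallsetminus\Lambda$ the set of \emph{ordinary} points. Parabolic fixed points are called \emph{cuspidal}. Throughout,
\[
 \sigma=\Rea s\in(0,1).
\]

A \emph{coordinate} is an element of $\PGL_2(\R)$, acting on $P^1(\R)$ and isometrically on $\h$. Passing to a coordinate amounts to conjugating $\Gamma$. In a \emph{cusp coordinate} at a cuspidal point $p$ we have $p=\infty$, and the stabilizer of $p$ is generated by $T\colon x\mapsto x+1$. It is unique up to $x\mapsto\pm x+\mathrm{const}$. In a cusp coordinate we write $U=\chi(T)$, and $\Pi$ for the orthogonal projection onto $\ker(U-1)$. The partial sums of $\sum_nU^{\pm n}(1-\Pi)$ are bounded. This is what we use whenever we sum by parts.

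\subsection{Resonant forms}

Let $\mc A_s$ be the space of smooth functions $u\colon\h\to V$ with $\Delta u=s(1-s)u$ and $u(g.z)=\chi(g)u(z)$ for $g\in\Gamma$ such that the following hold.
\begin{itemize}
\item[(R1)] For each ordinary point, in a coordinate in which it is finite, $y^{-s}u$ extends real-analytically to a neighborhood of this point in $\C$.
\item[(R2)] For each cuspidal point $p$ there is $a_p\in V$ such that, in a cusp coordinate, $u(x+iy)=a_py^{1-s}+o(1)$ as $y\to\infty$, uniformly in $x$.
\end{itemize}
These are the \emph{resonant forms}. We have $a_{g.p}=\chi(g)a_p$ for $g\in\Gamma$. The subspace $\mc A_s^0$ of \emph{cusp forms} is defined by $a_p=0$ for all $p$.

The Fourier expansion shows that the error in (R2) is exponentially small. So for the groups in \cite{BP} and trivial $\chi$ we get the resonant and the cuspidal funnel forms defined there. For lattices, (R1) is void and $\mc A^0_s$ is the space of $\chi$-twisted Maass cusp forms. All of these have their spectral parameters in the strip $0<\sigma<1$.

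\subsection{Discretization}

Consider a nonempty, $\Gamma$-invariant, locally finite family of pairwise disjoint complete geodesics in $\h$. We call its members \emph{walls}, and the components of their complement \emph{tiles}. It is a \emph{wall system} if
\begin{itemize}
\item[(W1)] it consists of finitely many $\Gamma$-orbits, and each endpoint of a wall is cuspidal or ordinary,
\item[(W2)] each tile is bounded by finitely many walls.
\end{itemize}
For lattices these are the invariant tessellations by ideal polygons with cuspidal vertices, whose existence is classical (see \cite{EP}). The usual straightening of arcs works in general.

\begin{prop}\label{exist}
The group $\Gamma$ has a wall system.
\end{prop}

\begin{proof}
Topologically, $\Gamma\backslash\h$ is a closed surface with a finite nonempty set of points removed, one for each cusp or funnel. Hence there are finitely many disjoint, properly embedded lines which avoid the cone points and cut $\Gamma\backslash\h$ into open discs with at most one cone point each. After an isotopy, both ends of each line are geodesic rays running into a cusp or a funnel. The lifts of these lines form a locally finite family of disjoint lines in $\h$ with cuspidal or ordinary endpoints. Their dual graph is a tree, on which $\Gamma$ acts with finite vertex stabilizers.

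For each lift with two distinct endpoints, take the geodesic joining them as a wall. The endpoints of disjoint lifts are not linked, so distinct walls are disjoint. There are finitely many orbits of walls and each wall maps properly to $\Gamma\backslash\h$. Hence the family is locally finite, and (W1) holds.

Let $g\in\Gamma$ have infinite order. It has no fixed point in the tree, so it translates along an axis. Thus there are a lift $L$ and a point $z\in\h$ such that $L$ separates $g^{-n}.z$ from $g^n.z$ for all $n\ge1$. If $g$ is hyperbolic, then its fixed points are not endpoints of $L$, and therefore they are separated by these endpoints. If $g$ is parabolic, we may assume $g.z=z+1$. The line $L$ lies in a vertical strip of finite width. If none of its ends were at $\infty$, we could join $g^{-n}.z$ to $g^n.z$, for large $n$, by passing above $L$. If both were at $\infty$, we could pass below $L$. So exactly one end is at $\infty$.

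In both cases $L$ yields a wall which separates $g^{-n}.z'$ from $g^n.z'$ for each $z'\in\h$ and all large $n$. In particular walls exist, and $g$ stabilizes no tile. A Fuchsian group without elements of infinite order is finite, so tiles have finite stabilizers. Together with (W1) this gives (W2).
\end{proof}

From now on we fix any wall system. As in \cite{PW}, a \emph{branch} is the set of unit tangent vectors which are based on a given wall and point to a given side of it. Let $E$ be the set of branches. For $e\in E$ let $\bar e$ be the opposite branch. Let $I_e\subset P^1(\R)$ be the open interval towards which $e$ points, and let $J_e$ be its closed complement. We write $e'\to e$ if $e'\neq\bar e$ and $e'$ points into the tile out of which $e$ points. Then $J_{e'}\subset J_e$ and $I_{e'}\supset I_e$. The dual graph of the tiling is a tree of bounded degree. The action of $\Gamma$ on $E$ is free, since hyperbolic fixed points are neither cuspidal nor ordinary.

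\begin{lemma}\label{geom}
\begin{enumerate}[\upshape(a)]
\item In a cusp coordinate, the vertical walls stand over a nonempty, discrete, $T$-invariant subset of $\R$. Two consecutive ones bound a common tile.
\item Let $e_1,\dots,e_k$ be the branches pointing into a tile. Then the intervals $J_{e_j}$ have disjoint interiors and cover $\Lambda$. A cuspidal endpoint of one of them is an endpoint of exactly two of them.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-vertical wall does not cross its $T$-translate, so it lies in $\{y\le\frac12\}$. If there were no vertical wall, then $T$ would permute the finitely many walls of the tile containing $\{y>1\}$, which is impossible. This gives (a). In (b), the half planes behind the $e_j$ are disjoint. The closed set $\bigcup_jJ_{e_j}$ contains the endpoints of all walls, and these accumulate at each limit point. The last statement follows from (a).
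\end{proof}

By (b), a geodesic whose endpoints are non-cuspidal limit points crosses infinitely many walls in both directions. In this sense the branches project to a cross section for the geodesic flow on $\Gamma\backslash\h$.

\subsection{The associated family of transfer operators}

For $g\in\PGL_2(\R)$ put
\[
 \tau_s(g^{-1})\varphi(x)=|g'(x)|^s\varphi(g.x).
\]
We regard functions on subsets of $P^1(\R)$ as \emph{densities} $\varphi(x)|dx|^s$. Thus $\varphi$ is given in the coordinate $g$ by $\tau_s(g)\varphi$, and regularity at $\infty$ is tested in a coordinate in which this point is finite. If $\varphi$ is continuous at $\infty$, its value there is
\[
 \delta_\infty(\varphi)=\lim_{|x|\to\infty}|x|^{2s}\varphi(x).
\]
The group $\Gamma$ acts on $V$-valued densities by $g\varphi=\chi(g)\tau_s(g)\varphi$.

Let $\Sigma$ be a set of representatives for the finite set $\Gamma\backslash E$. On forward endpoints of geodesics, the first return map of the cross section is given by the maps
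\[
 g^{-1}.I_\alpha\times\{\beta\}\to I_\alpha\times\{\alpha\},\qquad(x,\beta)\mapsto(g.x,\alpha),
\]
where $\alpha,\beta\in\Sigma$, $g\in\Gamma$ and $g\beta\to\alpha$. Its twisted transfer operator acts on vectors $f=(f_\alpha)_{\alpha\in\Sigma}$ of densities $f_\alpha\colon I_\alpha\to V$ by the finite sum
\[
 (\mc L_sf)_\alpha=\sum_{\beta\in\Sigma}\ \sum_{g\in\Gamma,\ g\beta\to\alpha}\chi(g)\tau_s(g)f_\beta .
\]
We extend each such vector to a family $(f_e)_{e\in E}$ by $f_{g\alpha}=gf_\alpha$. Then $f=\mc L_sf$ means
\begin{equation}\label{add}
 f_e=\sum_{e'\to e}f_{e'}\quad\text{on $I_e$, for all $e\in E$.}
\end{equation}

\begin{example}\label{ex}
(i) For $\PSL_2(\Z)$ and the Farey tessellation there is one orbit of branches, with $I_\alpha=(0,\infty)$. For trivial $\chi$, equation \eqref{add} is \eqref{lewis}.

(ii) For a lattice with condition (A), the geodesics which carry the cross section of \cite{P} cut $\h$ into ideal polygons with cuspidal vertices. They form a wall system, and for trivial $\chi$ our $\mc L_s$ is the operator of \cite{P}.

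(iii) Let $\Gamma$ be generated by $S\colon x\mapsto-1/x$ and $x\mapsto x+\lambda$, where $\lambda>2$. The translates of the vertical lines over $\pm1$ form a wall system. There are four components $f_1,\dots,f_4$, defined on $(-1,\infty)$, $(-\infty,1)$, $(1,\infty)$ and $(-\infty,-1)$. For trivial $\chi$ the equations are
\begin{align*}
 f_1(x)&=f_3(x+\lambda),& f_3&=f_1+\tau_s(S)(f_1+f_2),\\
 f_2(x)&=f_4(x-\lambda),& f_4&=f_2+\tau_s(S)(f_1+f_2).
\end{align*}
Eliminating $f_3$ and $f_4$ gives the functional equation of \cite{BP}.
\end{example}

\subsection{Period functions}\label{sec_per}

Let $p$ be an endpoint of the branch $e$. We choose a coordinate $X_{e,p}$ which maps $I_e$ to $(0,\infty)$ and $p$ to $\infty$. It is unique up to a positive factor. If $p$ is cuspidal, we require $X_{e,p}$ to be a cusp coordinate. If $p$ is ordinary, we fix the factors in any way such that $X_{ge,g.p}=X_{e,p}\circ g^{-1}$ for $g\in\Gamma$. Let $f_{e,p}$ denote $f_e$ written in the coordinate $X_{e,p}$. Then $f_{ge,g.p}=\chi(g)f_{e,p}$. So up to unitary operators there are only finitely many functions $f_{e,p}$.

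The space $\FE_s$ of \emph{period functions} consists of the vectors $f$ with the following properties.
\begin{itemize}
\item[(P1)] On each compact subinterval of each $I_e$ we have $|f_e(x)-f_e(x')|=o(|x-x'|^{1-\sigma})$, uniformly as $|x-x'|\to0$.
\item[(P2)] $f=\mc L_sf$.
\item[(P3)] For each cuspidal point $p$ there is $c_p\in V$ such that, for all branches $e$ with endpoint $p$,
\[
 f_{e,p}(X)=c_pX^{1-2s}+o\big(X^{\min(0,1-2\sigma)}\big)\qquad(X\to+\infty).
\]
\end{itemize}
Condition (P1) does not depend on the coordinate. The vectors $c_p$ are unique and satisfy $c_{g.p}=\chi(g)c_p$, in particular $Uc_p=c_p$. The subspace $\FE_s^0$ is defined by $c_p=0$ for all $p$. Nothing is required at ordinary endpoints. In Example~\ref{ex}(i), condition (P3) with $c_p=0$ is the growth condition of \cite{LZ}.

\subsection{Boundary distributions}

By a \emph{distribution} we mean a continuous linear map $\mu$ from the smooth scalar densities on $P^1(\R)$ to $V$. The group $\Gamma$ acts by $(g\mu)(\varphi)=\chi(g)\mu(\tau_s(g^{-1})\varphi)$. With $\mu$ acting in the variable $\xi$, we define
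\[
 \mc K\mu(x)=\mu\big(|x-\xi|^{-2s}\big),\qquad
 \mc P\mu(z)=\mu\big(y^s|z-\xi|^{-2s}\big).
\]
The first is a real-analytic density on the complement of the support of $\mu$. The second, the Poisson transform, is an eigenfunction of $\Delta$ with eigenvalue $s(1-s)$. Both commute with changes of coordinates and with the action of $\Gamma$. We need the following result of Helgason and Lewis; see \cite{Lewis} and \cite[Introduction, \S4]{Hel}.

\begin{thm}\label{HL}
Let $\Rea s>0$. If $\Delta u=s(1-s)u$ on $\h$ and $|u(z)|\le C\exp(C\dist(i,z))$ for some $C$, then $u=\mc P\mu$ for a distribution $\mu$.
\end{thm}

With $\mathrm B$ denoting the beta function, put
\[
 b=2s\int_\R(1+t^2)^{-s-1}\,dt=2s\,\mathrm B\big(\tfrac12,s+\tfrac12\big)\ne0 .
\]
Part (c) of the next lemma is the weighted normal derivative familiar from \cite{CS}.

\begin{lemma}\label{trans}
Let $\mu$ be a distribution.
\begin{enumerate}[\upshape(a)]
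\item If $\mu$ is supported in a closed interval $J\ne P^1(\R)$ and $\mc K\mu=0$ outside $J$, then $\mu=0$.
\item If $\mu$ vanishes on a punctured neighborhood of $\infty$ and $\mc K\mu(x)\to0$ as $x\to+\infty$, then $\mu$ vanishes on a neighborhood of $\infty$.
\item As $y\to0$ we have $y^{2s}\partial_y\big(y^{-s}\mc P\mu(x+iy)\big)\to-b\mu$ as distributions in $x\in\R$. In particular, $\mc P$ is injective.
\item If $\mu$ is supported at $\infty$ and $\mc P\mu(x+iy)\to0$ as $y\to\infty$ for each $x$, then $\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $J\subset\R$. For large $x$,
\[
 \mc K\mu(x)=x^{-2s}\sum_{k\ge0}\frac{2s(2s+1)\cdots(2s+k-1)}{k!}\,\mu(\xi^k)\,x^{-k}.
\]
So all moments of $\mu$ vanish.

(c) Let $k_y(t)=2s\,y^{2s+1}(t^2+y^2)^{-s-1}=y^{-1}k_1(t/y)$. Pairing the left hand side with $\theta\in C_c^\infty(\R)$ gives $-\mu(k_y*\theta)$. On $\R$ we have $k_y*\theta\to b\theta$ uniformly, with all derivatives. Near $\infty$, the density $k_y*\theta$ is $y^{2s+1}$ times a family which is bounded in $C^\infty$. This proves the limit formula. Using it in two coordinates gives injectivity.

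(b), (d) In the coordinate $t=-1/\xi$ the two kernels are $|1+xt|^{-2s}$ and $y^s((1+xt)^2+y^2t^2)^{-s}$. So if $\mu_0$ is supported at $\infty$, then $\mc K\mu_0$ and $y^{-s}\mc P\mu_0$ are polynomials. Now (d) follows from (c). In (b) write $\mu=\mu_0+\mu_1$ with $\mu_1$ compactly supported in $\R$. Then $\mc K\mu_1(x)=O(x^{-2\sigma})$. Hence the polynomial $\mc K\mu_0$ is zero, and (a) applies.
\end{proof}

\section{Isomorphism of period functions and resonant forms}\label{sec_isom}

Together with Proposition~\ref{exist}, the following statement gives Theorem~A.

\begin{thm}\label{main}
Let $f\in\FE_s$. For each $e\in E$ there is a unique distribution $\mu_e$ supported in $J_e$ with $f_e=\mc K\mu_e$ on $I_e$. The function
\[
 u(f)=\mc P(\mu_e+\mu_{\bar e})
\]
does not depend on $e$. The map $f\mapsto u(f)$ is a linear isomorphism $\FE_s\to\mc A_s$, under which $a_p=b\,c_p$ for all cuspidal points $p$. In particular it maps $\FE_s^0$ onto $\mc A_s^0$.
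\end{thm}

Both directions are constructive. The distribution $\mu_e$ is the limit of the finite sums \eqref{riemann}, and the inverse map is described in the proof of Proposition~\ref{utof}. The theorem is the combination of Propositions~\ref{ftomu}, \ref{ftou} and \ref{utof}.

\subsection{From period functions to distributions}

Let $f\in\FE_s$, let $p$ be a cuspidal endpoint of $e$, and use the coordinate $X_{e,p}$. We apply \eqref{add} to the finitely many tiles between consecutive vertical walls over $[-1,0]$. This yields a finite set $B$ of branches $e'$ with $J_{e'}\subset[-1,0]$ such that
\begin{equation}\label{diff}
 f_e(X)-U^{-1}f_e(X+1)=h(X)\quad(X>0),\qquad\text{where } h=\sum_{e'\in B}f_{e'}.
\end{equation}
The density $h$ is defined, and has the regularity (P1), on $P^1(\R)\smallsetminus[-1,0]$. We first show that (P1) holds uniformly up to the cusp.

\begin{lemma}\label{cuspest}
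We have $\Pi\,\delta_\infty(h)=(2s-1)c_p$. The function $r(X)=f_{e,p}(X)-c_pX^{1-2s}$ satisfies
\[
 \sup_{X\ge1}X^\sigma\,\big|r(X(1+t))-r(X)\big|=o(|t|^{1-\sigma})\qquad(t\to0).
\]
\end{lemma}

\begin{proof}
The function $X^{2s}(X^{1-2s}-(X+1)^{1-2s})$ is analytic in $1/X\in[0,\infty)$, with value $2s-1$ at $0$. So \eqref{diff} and $Uc_p=c_p$ give
\[
 r(X)-U^{-1}r(X+1)=X^{-2s}\big(v+H(1/X)\big),\qquad v=\delta_\infty(h)-(2s-1)c_p .
\]
Here $H(0)=0$, and $|H(w)-H(w')|\le\omega(|w-w'|)\,|w-w'|^{1-\sigma}$ on $[0,2]$ for a bounded increasing function $\omega$ with $\omega(0+)=0$. Since $r(X)\to0$, iteration gives $r=r_0+r_1$ with
\[
 r_0(X)=\sum_{n\ge0}(X+n)^{-2s}U^{-n}v,\qquad
 r_1(X)=\sum_{n\ge0}(X+n)^{-2s}U^{-n}H\Big(\frac1{X+n}\Big).
\]
The second series converges absolutely and is $O(X^{-\sigma})=o(X^{1-2\sigma})$. Hence the first one converges as well, and it is $o(X^{1-2\sigma})$ by (P3). But $\sum_n(X+n)^{-2s}$ diverges if $\sigma\le\frac12$, and it is asymptotic to $X^{1-2s}/(2s-1)$ if $\sigma>\frac12$. Thus $\Pi v=0$, which is the first claim.

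Summation by parts now gives $r_0'(X)=O(X^{-2\sigma-1})$. Let $X\ge1$, $|t|\le\frac12$ and $X'=X(1+t)$. Then $|r_0(X')-r_0(X)|\le C|t|X^{-2\sigma}$. Further,
\[
 \Big|\frac1{X'+n}-\frac1{X+n}\Big|\le\frac{2|t|X}{(X+n)^2}\le2|t|,
\]
and therefore
\begin{align*}
 |r_1(X')-r_1(X)|&\le C\sum_{n\ge0}\left(\frac{|t|X}{(X+n)^{2+\sigma}}+\omega(2|t|)\frac{(|t|X)^{1-\sigma}}{(X+n)^2}\right)\\
 &\le C'X^{-\sigma}\big(|t|+\omega(2|t|)\,|t|^{1-\sigma}\big).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{ftomu}
Let $f\in\FE_s$ and $e_0\in E$. There is a unique distribution $\mu_{e_0}$ supported in $J_{e_0}$ with $f_{e_0}=\mc K\mu_{e_0}$ on $I_{e_0}$. Its support is contained in $\Lambda$.
\end{prop}

\begin{proof}
Uniqueness is Lemma~\ref{trans}(a). For existence, choose a coordinate with $\infty\in I_{e_0}$. Constants may depend on this choice and on $f$. Put
\[
 D_0=\{e_0\},\qquad D_{n+1}=\{e'\mid e'\to e\text{ for some }e\in D_n\},\qquad D=\bigcup_{n\ge0}D_n .
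\]
Each $e\in D_{n+1}$ has a unique \emph{parent} $e^+\in D_n$ with $e\to e^+$, and the number of children of a branch is bounded. For $e\in D$ the interval $J_e\subset J_{e_0}$ is compact in $\R$. Let $\ell_e$ be its length. By Lemma~\ref{geom}(b),
\begin{equation}\label{length}
 \sum_{e\in D_n}\ell_e\le\ell_{e_0}.
\end{equation}

If $p,q$ are the endpoints of $e$, then $X_{e,p}X_{e,q}$ is a positive constant $\kappa_e$, which takes only finitely many values. For $e\in D$ let $\xi_e$ be an endpoint $p$ for which $X_{e,p}(\infty)$ is maximal. We set
\[
 X_e=X_{e,\xi_e}(\infty),\qquad d_e=X_e\ell_e,\qquad F_e=f_{e,\xi_e},\qquad m_e=\delta_\infty(f_e).
\]
Then $X_e\ge\eps$, where $\eps=\min_{e\in E}\sqrt{\kappa_e}$. We have $X_{e,\xi_e}(x)=X_e(1+t_e(x))$ with $t_e(x)=\pm\ell_e/(x-\xi_e)$. The derivative of this map has absolute value $d_e|x-\xi_e|^{-2}$. Hence
\begin{equation}\label{normal}
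 f_e(x)=d_e^s\,|x-\xi_e|^{-2s}F_e\big(X_e(1+t_e(x))\big),\qquad m_e=d_e^sF_e(X_e).
\end{equation}
We will obtain $\mu_{e_0}$ as the limit of the sums
\begin{equation}\label{riemann}
 \mu^{(n)}(\varphi)=\sum_{e\in D_n}\varphi(\xi_e)\,m_e .
\end{equation}

\textbf{Step 1: Decomposition into chains.}
The orbit $\Gamma.\infty$ does not accumulate at the finitely many ordinary endpoints of branches in $\Sigma$. So the numbers $X_{e,p}(\infty)$ with $e\in D$ and $p$ ordinary are bounded. Fix $M$ larger than this bound, than $X_{e_0}$, and than $1+\max_{e\in E}\sqrt{\kappa_e}$. We call $e\in D$ \emph{deep} if $X_e>M$, and \emph{shallow} otherwise.

Let $e$ be deep. Then $e\neq e_0$ and $p=\xi_e$ is cuspidal. In the coordinate $X_{e,p}$, the branch $e$ points into the tile between the vertical walls over $0$ and over some $\rho\in(0,1]$. Here $\rho\ge\rho_0$ for a constant $\rho_0>0$. The parent $e^+$ is that branch pointing out of this tile whose interval $I_{e^+}$ contains the point $X_e>1$. So it is based on the vertical wall over $\rho$, and $X_{e^+,p}=X_{e,p}-\rho$. Since $X_e-\rho>\sqrt{\kappa_{e^+}}$, we conclude that
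\begin{equation}\label{deep}
 \xi_{e^+}=\xi_e,\qquad d_{e^+}=d_e,\qquad X_e\ge X_{e^+}+\rho_0 .
\end{equation}
In particular each branch has at most one deep child. Thus $D$ is a disjoint union of finite or infinite \emph{chains}. A chain consists of a shallow branch, its deep child, the deep child of that one, and so on. Along a chain $d_e$ is constant, and the $j$-th member ($j\ge0$) has $X_e\ge\eps+j\rho_0$.

\textbf{Step 2: Summability.}
Let $e=g\alpha$ be shallow, with $\alpha\in\Sigma$, and let $z_e$ be the highest point of its wall. In the coordinate $X_{e,\xi_e}$ this is the point $iX_e$, and $\eps\le X_e\le M$. So $g^{-1}.z_e$ lies in a fixed compact subset of $\h$. Since $\Rea z_e\in J_{e_0}$ and $\Ima z_e=\ell_e/2\le\ell_{e_0}/2$, it follows that $\ell_e\le C\exp(-\dist(i,g.i))$. The Poincar\'e series of a Fuchsian group converges for all exponents larger than $1$. As $d_e\le M\ell_e$ for shallow $e$, we get the first of the two bounds
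\begin{equation}\label{sum}
 \sum_{e\text{ shallow}}d_e^{1+\sigma}<\infty,\qquad\sum_{e\in D}\ell_e^{1+\sigma}<\infty .
\end{equation}
The second follows by summing $\ell_e^{1+\sigma}=(d_e/X_e)^{1+\sigma}$ along each chain. In particular, $\ell_e\to0$ uniformly for $e\in D_n$ as $n\to\infty$.

\textbf{Step 3: Convergence.}
Evaluating \eqref{add} at $\infty$ gives $m_e=\sum_{e'\to e}m_{e'}$. Therefore
\[
 \mu^{(n)}(\varphi)-\mu^{(n-1)}(\varphi)=\sum_{e\in D_n}\big(\varphi(\xi_e)-\varphi(\xi_{e^+})\big)m_e .
\]
By \eqref{deep}, deep branches do not contribute. For shallow $e$ we have $|m_e|\le C\ell_e^\sigma\le C\ell_{e^+}^\sigma$ by \eqref{normal}, and $|\xi_e-\xi_{e^+}|\le\ell_{e^+}$. Thus
\[
 \big|\mu^{(n)}(\varphi)-\mu^{(n-1)}(\varphi)\big|\le C\max_{J_{e_0}}|\varphi'|\sum_{e\in D_{n-1}}\ell_e^{1+\sigma}.
\]
By \eqref{sum}, $\mu^{(n)}$ converges to a distribution $\mu_{e_0}$ supported in $J_{e_0}$. Since $\Gamma$ acts properly discontinuously on $\Omega$, only finitely many branches have an endpoint in a given compact subset of $\Omega$. So $\mu_{e_0}$ vanishes on $\Omega$.

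\textbf{Step 4: Identification of the limit.}
Fix $x\in I_{e_0}\cap\R$. Then $|x-\xi_e|$ is bounded below, and $|t_e(x)|\le C\ell_e$. Iterating \eqref{add} gives $f_{e_0}(x)=\sum_{e\in D_n}f_e(x)$. So by \eqref{normal},
\[
 \big|f_{e_0}(x)-\mc K\mu^{(n)}(x)\big|\le C\sum_{e\in D_n}d_e^\sigma\,\big|F_e\big(X_e(1+t_e(x))\big)-F_e(X_e)\big| .
\]
The following estimates are uniform in $e\in D_n$ as $n\to\infty$, because up to unitary operators there are only finitely many $F_e$. For shallow $e$, the summand is $\ell_e^\sigma\,o(\ell_e^{1-\sigma})=o(\ell_e)$ by (P1). For deep $e$, Lemma~\ref{cuspest} bounds it by
\[
 d_e^\sigma\Big(X_e^{-\sigma}\,o(\ell_e^{1-\sigma})+CX_e^{1-2\sigma}\ell_e\Big)=o(\ell_e)+Cd_e^{1+\sigma}X_e^{-2\sigma},
\]
where the second term accounts for $c_pX^{1-2s}$. By \eqref{length}, the terms $o(\ell_e)$ add up to $o(1)$.

It remains to consider $\sum_{e\in D_n}d_e^{1+\sigma}X_e^{-2\sigma}$. Each chain meets $D_n$ at most once. If $d$ is the value of $d_e$ on the chain, then its contribution is at most $\eps^{-2\sigma}d^{1+\sigma}$, and it tends to $0$ as $n\to\infty$ by Step~1. By \eqref{sum} and dominated convergence, the sum tends to $0$. Hence $f_{e_0}(x)=\mc K\mu_{e_0}(x)$. At $x=\infty$ the identity follows by continuity.
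\end{proof}

\subsection{From distributions to resonant forms}

The next lemma links the two asymptotic conditions (P3) and (R2).

\begin{lemma}\label{sums}
In a cusp coordinate, let $\nu$ be a distribution with compact support in $\R$. Let $c\in\Pi V$ satisfy $\Pi\nu(1)=(2s-1)c$. Then the distributions
\[
 \nu^-=\lim_{N\to\infty}\Big(\sum_{n=0}^{N-1}T^{-n}\nu+N^{1-2s}c\,\delta_\infty\Big),\qquad
 \nu^+=\lim_{N\to\infty}\Big(\sum_{n=1}^{N}T^{n}\nu+N^{1-2s}c\,\delta_\infty\Big)
\]
exist, and
\begin{align}
 \mc K\nu^\mp(x)&=c\,|x|^{1-2s}+O(|x|^{-2\sigma})&&(x\to\pm\infty),\label{asK}\\
 \mc P(\nu^-+\nu^+)(x+iy)&=b\,c\,y^{1-s}+O(y^{-\sigma})&&(y\to\infty),\label{asP}
\end{align}
the latter uniformly for bounded $x$.
\end{lemma}

\begin{proof}
For a smooth density $\varphi$ and $n\neq0$ we have
\[
 (T^n\nu)(\varphi)=U^n\nu\big(\varphi(\cdot+n)\big)=|n|^{-2s}\delta_\infty(\varphi)\,U^n\nu(1)+O(|n|^{-2\sigma-1}),
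\]
with an implied constant bounded by a continuous seminorm of $\varphi$. We decompose $\nu(1)=(2s-1)c+(1-\Pi)\nu(1)$. The second part gives a convergent series, by summation by parts. For the first part we use
\begin{equation}\label{tele}
 (2s-1)t^{-2s}=t^{1-2s}-(t+1)^{1-2s}+O(t^{-2\sigma-1})\qquad(t\ge1).
\end{equation}
The main terms telescope, and the limits exist.

Since $\mc K\delta_\infty=1$, for large $x$ we have
\begin{equation}\label{Kminus}
 \mc K\nu^-(x)=\lim_{N\to\infty}\Big(\sum_{n=0}^{N-1}U^{-n}\mc K\nu(x+n)+N^{1-2s}c\Big).
\end{equation}
Insert $\mc K\nu(t)=|t|^{-2s}\nu(1)+O(|t|^{-2\sigma-1})$. The error terms and $(1-\Pi)\nu(1)$ contribute $O(x^{-2\sigma})$. By \eqref{tele}, the rest is $c\,x^{1-2s}+O(x^{-2\sigma})$. The same computation applies to $\nu^+$, which proves \eqref{asK}.

Now let $y\ge1$ and $k(t)=(t^2+y^2)^{-s}$. Each derivative of $k$ of positive order is $O((t^2+y^2)^{-\sigma-1/2})$. So for bounded $x$,
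\[
 y^{-s}\mc P(T^n\nu)(x+iy)=k(n)U^n\nu(1)+O\big((n^2+y^2)^{-\sigma-1/2}\big).
\]
The errors add up to $O(y^{-2\sigma})$. The total variation of $k$ is also $O(y^{-2\sigma})$. This bounds the contribution of $(1-\Pi)\nu(1)$, and it allows us to replace the remaining sum by an integral. Up to $O(y^{-2\sigma})$, the function $y^{-s}\mc P(\nu^-+\nu^+)$ is therefore
\[
 2c\lim_{N\to\infty}\Big((2s-1)\int_0^Nk(t)\,dt+N^{1-2s}\Big).
\]
As $(tk(t))'=(1-2s)k(t)+2sy^2(t^2+y^2)^{-s-1}$, this equals
\[
 4sc\,y^2\int_0^\infty(t^2+y^2)^{-s-1}\,dt=b\,c\,y^{1-2s}.\qedhere
\]
\end{proof}

\begin{prop}\label{ftou}
For $f\in\FE_s$, the distribution $\mu=\mu_e+\mu_{\bar e}$ does not depend on $e$. The function $u(f)=\mc P\mu$ lies in $\mc A_s$, with $a_p=bc_p$. If $u(f)=0$, then $f=0$.
\end{prop}

\begin{proof}
Uniqueness in Proposition~\ref{ftomu} gives $\mu_{ge}=g\mu_e$ for $g\in\Gamma$, and $\mu_e=\sum_{e'\to e}\mu_{e'}$. If $e_1,\dots,e_k$ are the branches pointing into a tile, then it follows that $\mu_{e_i}+\mu_{\bar e_i}=\sum_j\mu_{e_j}$ for each $i$. Since the dual graph is connected, $\mu$ is independent of $e$, and hence $\Gamma$-invariant. So $u=\mc P\mu$ is an automorphic eigenfunction. It satisfies (R1) because $\mu$ is supported in $\Lambda$.

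Let $p$ be cuspidal. Choose a branch $e$ with endpoint $p$, and use the coordinate $X_{e,p}$. With $B$ as in \eqref{diff}, put $\nu=\sum_{e'\in B}\mu_{e'}$. Then $\nu$ is supported in $[-1,0]$, we have $\mc K\nu=h$, and
\begin{equation}\label{nu}
 \nu=\mu_e-T^{-1}\mu_e=T^{-1}\mu_{\bar e}-\mu_{\bar e}.
\end{equation}
By Lemma~\ref{cuspest}, $\Pi\nu(1)=\Pi\delta_\infty(h)=(2s-1)c_p$. So Lemma~\ref{sums} applies with $c=c_p$. From \eqref{nu} we obtain
\begin{align*}
 f_e(x)&=\sum_{n=0}^{N-1}U^{-n}h(x+n)+U^{-N}f_e(x+N)&&(x>0),\\
 f_{\bar e}(x)&=\sum_{n=1}^{N}U^{n}h(x-n)+U^{N}f_{\bar e}(x-N)&&(x<0).
\end{align*}
By (P3), the last term in each line is $N^{1-2s}c_p+o(1)$ as $N\to\infty$. Thus $f_e=\mc K\nu^-$ and $f_{\bar e}=\mc K\nu^+$; compare \eqref{Kminus}. By Lemma~\ref{trans}(a), $\mu_e=\nu^-$ and $\mu_{\bar e}=\nu^+$. Now \eqref{asP} and $u(z+1)=Uu(z)$ give (R2) with $a_p=bc_p$.

Suppose that $u=0$. Then all $c_p$ vanish, and $\mu=0$ by Lemma~\ref{trans}(c). So $\mu_e=-\mu_{\bar e}$ is supported in $J_e\cap J_{\bar e}\cap\Lambda$, the set of cuspidal endpoints of $e$. For each such endpoint $p$ we have $f_{e,p}(X)\to0$. Lemma~\ref{trans}(b) gives $\mu_e=0$, and hence $f=0$.
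\end{proof}

\subsection{From resonant forms to period functions}

\begin{prop}\label{utof}
Each $u\in\mc A_s$ is of the form $u(f)$ with $f\in\FE_s$.
\end{prop}

\begin{proof}
The function $|u|$ is $\Gamma$-invariant, and $\Gamma\backslash(\h\cup\Omega)$ is compact outside finitely many cusp neighborhoods. So (R1) and (R2) give $|u(z)|\le C\exp(\dist(i,z))$. By Theorem~\ref{HL}, $u=\mc P\mu$ for a distribution $\mu$. By Lemma~\ref{trans}(c), $\mu$ is $\Gamma$-invariant and, because of (R1), vanishes on $\Omega$.

We first split $\mu$ at each cuspidal point $p$. Fix a cusp coordinate at $p$ and a function $\theta\in C_c^\infty(\R)$ with $\sum_{n\in\Z}\theta(\cdot+n)=1$. Put $\nu_p=\theta\mu$ and $c_p=a_p/b$. Then $\mu=\sum_{n\in\Z}T^n\nu_p$ on $\R$. The function
\[
 v(y)=\int_\R\Pi u(x+iy)\,\theta(x)\,dx=\int_0^1\Pi u(x+iy)\,dx
\]
solves $-y^2v''=s(1-s)v$. No nonzero solution of this equation tends to $0$ as $y\to\infty$. So (R2) gives $v(y)=a_py^{1-s}$. Lemma~\ref{trans}(c) now yields $-b\,\Pi\nu_p(1)=(1-2s)a_p$, that is, $\Pi\nu_p(1)=(2s-1)c_p$. Let $\nu_p^\pm$ be given by Lemma~\ref{sums}. The distribution $\mu-\nu_p^--\nu_p^+$ is supported at $\infty$. By (R2) and \eqref{asP}, its Poisson transform tends to $0$ as $y\to\infty$. By Lemma~\ref{trans}(d),
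\begin{equation}\label{split}
 \mu=\nu_p^-+\nu_p^+ .
\end{equation}
Note that $\nu_p^-$ equals $\mu$ far to the left and vanishes far to the right, and conversely for $\nu_p^+$.

For $e\in E$ we define a distribution $\mu_e$ by the following compatible local conditions. It equals $\mu$ on the interior of $J_e$, and it vanishes on $I_e\cup\Omega$. Near a cuspidal endpoint $p$ of $e$ it equals $\nu_p^-$ or $\nu_p^+$, according as $J_e$ is a left or a right half line in the coordinate fixed at $p$. Let
\[
 f_e=\mc K\mu_e\quad\text{on }I_e .
\]
This density is real-analytic, so (P1) holds. In the coordinate at $p$, the distribution $\mu_e$ differs from $\nu_p^-$ or $\nu_p^+$ by one with compact support in $\R$, and $X_{e,p}=\pm x+\mathrm{const}$. So \eqref{asK} gives $f_{e,p}(X)=c_pX^{1-2s}+O(X^{-2\sigma})$, which implies (P3).

Let $g\in\Gamma$. The distribution $g\mu_e-\mu_{ge}$ is supported in the cuspidal endpoints of $ge$. In the coordinate $X_{ge,g.p}$, its image under $\mc K$ is $\chi(g)f_{e,p}-f_{ge,g.p}$. This tends to $0$ at $+\infty$, because $c_{g.p}=\chi(g)c_p$. By Lemma~\ref{trans}(b), $g\mu_e=\mu_{ge}$. Hence $f_{ge}=gf_e$.

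Finally, let $e_1,\dots,e_k$ be the branches pointing into a tile, in any order. We claim that
\[
 \mu_{e_1}+\mu_{\bar e_1}=\mu=\mu_{e_1}+\dots+\mu_{e_k}.
\]
Both identities can be checked locally. They hold on $\Omega$ and on the interiors of the intervals $J_e$ involved. By Lemma~\ref{geom}(b), each remaining point is cuspidal and is an endpoint of exactly two of these intervals, one on each side. There the identities are \eqref{split}. It follows that $\mu_{\bar e_1}=\sum_{j\ge2}\mu_{e_j}$, and applying $\mc K$ gives \eqref{add}. Thus $f\in\FE_s$ and $u(f)=\mc P\mu=u$.
\end{proof}

This completes the proof of Theorem~\ref{main}, and of Theorem~A.

\section{The effect of different regularity conditions}\label{sec_reg}

In this section $\Gamma$ is a nonuniform lattice, so all endpoints of walls are cuspidal. We show that strengthening the conditions on period functions to those of \cite{P} does not change the space $\FE_s^0$, whereas replacing $o$ by $O$ in (P1) does.

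For $e\in E$ let $\psi_e$ be the density which equals $f_e$ on $I_e$ and $-f_{\bar e}$ on $I_{\bar e}$.

\begin{prop}\label{glue}
A $1$-eigenfunction $f$ of $\mc L_s$ lies in $\FE_s^0$ if and only if it is real-analytic and each $\psi_e$ extends smoothly to $P^1(\R)$.
\end{prop}

\begin{proof}
If $\psi_e$ extends smoothly, then $f_{e,p}(X)=O(X^{-2\sigma})$. This proves one implication. Conversely, let $f\in\FE_s^0$. It is real-analytic by Proposition~\ref{ftomu}. Let $p$ be an endpoint of $e$, and use the coordinate $X_{e,p}$. By \eqref{nu},
\[
 \psi_e(x)-U^{-1}\psi_e(x+1)=h(x)\qquad(x\notin[-1,0]).
\]
Here $|x|^{2s}h(x)$ is a convergent power series in $1/x$. By Lemma~\ref{cuspest}, its constant term lies in $\ker\Pi$. On $\ker\Pi$ the operator $1-U^{-1}$ is invertible. On $\Pi V$, the difference operator on the left maps $|x|^{-2s}x^{-k}$ to $(2s+k)|x|^{-2s}x^{-k-1}$ plus terms of higher order in $1/x$. So for each $N$ we find recursively $\psi^N(x)=|x|^{-2s}\sum_{k=0}^Nv_kx^{-k}$, with $v_k\in V$, such that
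\[
 \eta(x)=h(x)-\psi^N(x)+U^{-1}\psi^N(x+1)
\]
is $|x|^{-2s}x^{-N-1}$ times a convergent power series in $1/x$. The difference $\psi_e-\psi^N$ tends to $0$ at $\pm\infty$. It therefore equals $\sum_{n\ge0}U^{-n}\eta(x+n)$ for large positive $x$, and $-\sum_{n\ge1}U^n\eta(x-n)$ for large negative $x$. So its $j$-th derivative is $O(|x|^{-2\sigma-N-j})$. Hence $|x|^{2s}\psi_e(x)$ is a $C^{N-1}$ function of $1/x$ near $0$, for each $N\geq1$.
\end{proof}

In Example~\ref{ex}(ii), $\FE_s^0$ is thus exactly the space of period functions of \cite{P}. For Hecke triangle lattices, Theorem~A and Proposition~\ref{glue} give the twisted form of the theorem of \cite{MP} that was expected in \cite[Section~4]{Ptwist}.

\begin{proof}[Proof of Theorem~B]
Let $G=\PSL_2(\R)$. Let $w\colon G\to V$ be smooth and compactly supported modulo $\Gamma$, with $w(\gamma g)=\chi(\gamma)w(g)$ for $\gamma\in\Gamma$. Then $w$ and all its derivatives along left-invariant vector fields are bounded.

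For $x\in\R$, $\xi\in P^1(\R)\smallsetminus\{x\}$ and $y>0$, let $g(\xi,x,y)$ be the unique $g\in G$ with $g.\infty=\xi$, $g.0=x$ and $g'(0)=y$. Write $J_e=[q_e^-,q_e^+]$ with respect to the orientation of $P^1(\R)$, and set
\[
 f^w_e(x)=\int_0^\infty\Big(w\big(g(q_e^+,x,y)\big)-w\big(g(q_e^-,x,y)\big)\Big)\,y^{-s-1}\,dy\qquad(x\in I_e).
\]
Convergence is shown below. For $\gamma\in G$ we have $\gamma\,g(\xi,x,y)=g(\gamma.\xi,\gamma.x,\gamma'(x)y)$. So the formula is compatible with orientation-preserving changes of coordinates, under which $w$ is replaced by a left translate. It thus defines a density on all of $I_e$, and $f^w_{\gamma e}=\gamma f^w_e$ for $\gamma\in\Gamma$. As $\Lambda=P^1(\R)$, the intervals $J_{e'}$ with $e'\to e$ subdivide $J_e$. Hence the integrands telescope, and $f^w=\mc L_sf^w$.

\textbf{Regularity and growth.}
Use an orientation-preserving coordinate with $I_e=(0,\infty)$, so that $q_e^-=\infty$ and $q_e^+=0$. Let $W(x,y)=w(g_2)-w(g_1)$, where
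\[
 g_1=g(\infty,x,y)=\smat{\sqrt y}{x/\sqrt y}{0}{1/\sqrt y},\qquad
 g_2=g(0,x,y)=g_1\smat{1}{0}{-y/x}{1}.
\]
Let $Y=\smat0100$ and $Z=\smat100{-1}$, viewed as left-invariant vector fields. Matrix multiplication gives $g_1^{-1}\partial_xg_1=Y/y$ and $g_2^{-1}\partial_xg_2=Y/y-Z/x$. Hence
\[
 \partial_xW=\frac{Yw(g_2)-Yw(g_1)}{y}-\frac{Zw(g_2)}{x}.
\]
Applying the mean value theorem to $w$ and to $Yw$, we get
\[
 |W|\le C\min(1,y/x),\qquad|\partial_xW|\le C/x .
\]
The first bound shows that the integral converges and that $|f_e^w(x)|\le Cx^{-\sigma}$ on $(0,\infty)$. This estimate keeps its form under $x\mapsto\kappa x^{\pm1}$ for $\kappa>0$. So (P3) holds at both endpoints, with $c_p=0$. For $x,x'$ in a compact subset of $(0,\infty)$ the two bounds give
\[
 |f^w_e(x)-f^w_e(x')|\le C\int_0^\infty\min(y,|x-x'|)\,y^{-\sigma-1}\,dy=C'|x-x'|^{1-\sigma}.
\]

\textbf{Linear independence.}
Fix $e$, and scale the coordinate above so that it is a cusp coordinate at $\infty$. For cuspidal points $\xi\ne x$, the map $y\mapsto\Gamma g(\xi,x,y)$ is a proper embedding of $(0,\infty)$ into $\Gamma\backslash G$. Let $\mc O(\xi,x)$ be its image. Two such curves coincide if the ordered pairs $(\xi,x)$ are $\Gamma$-equivalent, and they are disjoint otherwise.

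Let $x$ run through the infinitely many cuspidal points in $[\frac13,\frac23]$. The curves $\mc O(\infty,x)$ are pairwise distinct, since no two of these points differ by an integer. If $\mc O(\infty,x)=\mc O(0,x)$, then $\Gamma$ contains the parabolic element $\smat{0}{x}{-1/x}{2}$, the only one that fixes $x$ and maps $\infty$ to $0$. By discreteness this happens for only finitely many $x$. So we can choose $x_1,x_2,\dots$ inductively such that $\mc O(\infty,x_j)$ differs from $\mc O(\infty,x_i)$ for $i<j$, and from $\mc O(0,x_i)$ for $i\le j$.

Take a neighborhood of $g(\infty,x_j,1)$ which embeds into $\Gamma\backslash G$, whose image avoids these finitely many other curves, and which meets $\mc O(\infty,x_j)$ only at parameters $y$ with $\Rea(y^{-s-1})>0$. Let $w_j$ be the equivariant extension of a nonzero vector times a nonnegative bump function which is supported in this neighborhood and positive at $g(\infty,x_j,1)$. Then $f_e^{w_j}(x_j)\ne0$, and $f_e^{w_j}(x_i)=0$ for $i<j$. So the eigenfunctions $f^{w_1},f^{w_2},\dots$ are linearly independent.
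\end{proof}

\begin{remark}
The distribution $\mu$ of a resonant form does not depend on the wall system. The canonical isomorphism between the period functions of two wall systems is therefore explicit: assemble $\mu=\mu_e+\mu_{\bar e}$ by \eqref{riemann} for the first system, and cut it as in Proposition~\ref{utof} for the second.

We do not claim that (P1) is optimal for groups of infinite covolume. Parameters with $\Rea s\le0$, the forms of unrestricted growth at the cusps considered in \cite{BP}, and the nonzero weights of \cite{BCP} are not covered by our results.
\end{remark}

\end{document}
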